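\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lau}{(\!(t^{-1})\!)}

\begin{document}
\title{A direct proof that the $P(t)$-adic Littlewood conjecture fails in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai and Sprang recently found a counterexample to the $P(t)$-adic Littlewood conjecture for every irreducible polynomial $P(t)$ over every field of odd characteristic.
We give a short, self-contained proof of their theorem, with the same series and the same constant.
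Their descent is replaced by the evaluation of one auxiliary polynomial at one root of unity.
\end{abstract}

\section{Introduction}

Write $\lVert x\rVert$ for the distance from a real number $x$ to $\mathbb{Z}$.
Littlewood asked whether all real numbers $\alpha,\beta$ satisfy
\[
\inf_{q\geqslant 1}\ q\cdot\lVert q\alpha\rVert\cdot\lVert q\beta\rVert=0 .
\]
In 2004, de Mathan and Teuli\'e \cite{dMT} replaced the factor $\lVert q\beta\rVert$ by the $p$-adic absolute value $|q|_p$, and so obtained the $p$-adic Littlewood conjecture.
Both problems are surveyed in \cite{Bug}.
This note concerns the version of the latter for function fields.

\begin{conjecture}[the $P(t)$-adic Littlewood conjecture \cite{dMT}]\label{conj}
If $\K$ is a field and $P\in\K[t]$ is irreducible, then every $\Gamma\in\K\Lau$ satisfies
\[
\inf_{Q\in\K[t]\setminus\{0\}} |Q|\cdot|Q|_P\cdot|\langle Q\Gamma\rangle|=0 .
\]
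\end{conjecture}

The degree of a nonzero Laurent series $\Gamma$ is the largest exponent of $t$ occurring in it.
We put $|\Gamma|=2^{\deg\Gamma}$ and $|0|=0$; this absolute value is ultrametric.
The fractional part $\langle\Gamma\rangle$ is the sum of the terms of $\Gamma$ with negative exponent.
Finally, $|Q|_P=|P|^{-m}$, where $P^m$ is the highest power of $P$ dividing $Q$.

Over infinite fields, Conjecture \ref{conj} was known from the outset to be false \cite{dMT}.
Over finite fields, the first counterexamples were verified with the help of a computer, by Adiceam, Nesharim and Lunnon \cite{ANL} in characteristic $3$ and by Garrett and Robertson \cite{GR} in characteristics $5$, $7$ and $11$.
Robertson \cite{Rob} showed how to pass from $P=t$ to an arbitrary $P$.
Adiceam and Badziahin \cite{AB} then treated all characteristics $p\equiv3\pmod 4$, using that $-1$ is not a square modulo $p$.
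Lai and Sprang \cite{LS} settled all odd characteristics by a much shorter argument, which Badziahin, Pavlenkov and Zorin \cite{BPZ} have extended to an uncountable family of series.

Our purpose is to give a simpler proof of the theorem of Lai and Sprang.

\begin{theorem}[Lai and Sprang {\cite[Theorem 1.2]{LS}}]\label{thm:main}
Let $p$ be an odd prime, let $N=2^r$ be the largest power of $2$ dividing $p-1$, and put
\[
f(t)=\sum_{\substack{\zeta\in\F_p\\ \zeta^{N/2}=-1}}\frac{t}{t^2-\zeta},
\qquad
\Lambda(t)=\sum_{j=0}^{\infty}f\bigl(t^{2^j}\bigr)\in\F_p\Lau .
\]
For every field $\K$ of characteristic $p$, every irreducible $P\in\K[t]$ and every nonzero $Q\in\K[t]$,
\[
|Q|\cdot|Q|_P\cdot|\langle Q\cdot\Lambda(P)\rangle|\geqslant 2^{-2N\deg P}.
\]
In particular, Conjecture \ref{conj} is false for $\Gamma=\Lambda(P)$.
\end{theorem}

\begin{remark}
As $N\mid p-1$, we have $\prod_\zeta(t^2-\zeta)=t^N+1$, and $2f$ is the logarithmic derivative of this product.
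Moreover, the term $j=0$ of $\Lambda$ is odd in $t$, and all the other terms are even.
Hence
\begin{equation}\label{eqn:odd}
\Lambda(t)-\Lambda(-t)=2f(t)=\frac{Nt^{N-1}}{t^N+1}.
\end{equation}
\end{remark}

The proof in \cite{LS}, which is the simplest earlier one that we know, is a descent, as is its extension in \cite{BPZ}.
One takes an offending polynomial of least degree, splits it into even and odd parts, follows two parities through a series of degree estimates, and solves a Vandermonde system to reach a smaller offender.
None of these steps is needed here.
We argue as Liouville did: from the given approximation we build a polynomial, check that it is nonzero, and observe that its absolute value is therefore at least $1$.

Three ingredients come from \cite{LS}: the multiplier $t^N-1$, the elimination of $\Lambda$ between two relations, and the nonvanishing of a norm (see Remark \ref{rem:compare}).
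The new ingredient is the substitution $t\mapsto\xi^{p-1}t$, where $\xi$ is a root of unity chosen according to $Q$.
This substitution changes the sign of $t^{2^k}$ for the one index $k$ that matters, and it agrees with the Frobenius map at the point $\xi$.

Section \ref{sec:2} deduces Theorem \ref{thm:main} from an inequality over $\F_p$, Proposition \ref{prop:key}, and Section \ref{sec:3} establishes that inequality.
The proofs rely on none of the works cited above.

\section{Reduction to a key inequality for $\Lambda(t)$}\label{sec:2}

The passage from $P$ to $t$ is due to Robertson \cite[Lemma 2.0.1]{Rob}, and the passage from $\K$ to a subfield is standard (see \cite{AB} and \cite[Lemma 2.2]{LS}).
A single choice of basis gives both.

\begin{lemma}\label{lem:reduction}
Let $\K$ be a field of characteristic $p$, let $P\in\K[t]$ have degree $d\geqslant1$, and let $\Gamma\in\F_p\Lau$.
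For each nonzero $Q\in\K[t]$ there is a nonzero $Q^*\in\F_p[t]$ with
\[
|Q|\geqslant|Q^*|^d
\quad\text{and}\quad
|\langle Q\cdot\Gamma(P)\rangle|\geqslant|\langle Q^*\Gamma\rangle|^d .
\]
\end{lemma}

\begin{proof}
Let $(b_i)$ be the family of monomials $et^j$, where $e$ runs through a basis of $\K$ over $\F_p$ and $0\leqslant j<d$.
Every finite sum with $G_i\in\F_p\Lau$ satisfies
\begin{equation}\label{eqn:max}
\Bigl|\sum_i b_iG_i(P)\Bigr|=\max_i|b_i|\cdot|G_i|^d\geqslant\max_i|G_i|^d .
\end{equation}
Indeed, a nonzero term $et^jG_i(P)$ has degree $j+d\deg G_i$.
So the terms of highest degree share the same $j$ and the same $\deg G_i$, and their leading coefficients cannot cancel because the elements $e$ are linearly independent over $\F_p$.

Expanding $Q$ in base $P$ gives a finite sum $Q=\sum_i b_iQ_i(P)$ with $Q_i\in\F_p[t]$.
Put $G_i=\langle Q_i\Gamma\rangle$.
Then $\sum_i b_iG_i(P)$ differs from $Q\cdot\Gamma(P)$ by a polynomial and has absolute value at most $2^{d-1}2^{-d}<1$, so it equals $\langle Q\cdot\Gamma(P)\rangle$.
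Applying \eqref{eqn:max} to both sums, we see that any nonzero $Q_i$ can serve as $Q^*$.
\end{proof}

The substance of the theorem is the following inequality.

\begin{proposition}[The key inequality for $\Lambda(t)$]\label{prop:key}
Let $p$, $N$ and $\Lambda$ be as in Theorem \ref{thm:main}.
For every nonzero $Q\in\F_p[t]$ and every integer $m\geqslant0$,
\[
|Q|\cdot|\langle t^mQ\Lambda\rangle|\geqslant2^{-2N}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}} from Proposition \textup{\ref{prop:key}}]
Let $d=\deg P$ and write $Q=P^mS$ with $P\nmid S$.
Lemma \ref{lem:reduction}, applied to $S$ and $\Gamma=t^m\Lambda$, provides a nonzero $S^*\in\F_p[t]$ such that
\[
|Q|\cdot|Q|_P\cdot|\langle Q\cdot\Lambda(P)\rangle|
=|S|\cdot|\langle S\cdot\Gamma(P)\rangle|
\geqslant\bigl(|S^*|\cdot|\langle t^mS^*\Lambda\rangle|\bigr)^d
\geqslant2^{-2Nd}. \qedhere
\]
\end{proof}

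\section{Proof of the key inequality for $\Lambda(t)$}\label{sec:3}

We work in $\overline{\F}_p\Lau$.
For nonzero $\omega\in\overline{\F}_p$, the substitution $t\mapsto\omega t$ is an automorphism of this field that preserves $|\cdot|$.

\begin{proof}[Proof of Proposition \textup{\ref{prop:key}}]
Take the largest $k\geqslant0$ for which we can write
\[
(t^N-1)\,Q(t)=(t^M-1)\,B(t),\qquad M=2^kN,\quad B\in\F_p[t].
\]
By maximality, $t^M+1$ does not divide $B$.
As $t^M+1$ has only simple roots, there is $\xi\in\overline{\F}_p$ with $\xi^M=-1$ and $B(\xi)\neq0$.
Put $\omega=\xi^{p-1}$.
Since $(p-1)/N$ is odd, $N$ is even, and $B$ has coefficients in $\F_p$, we have
\begin{equation}\label{eqn:omega}
\omega^{2^k}=(\xi^M)^{(p-1)/N}=-1,\qquad \omega^M=1,\qquad B(\omega\xi)=B(\xi^p)=B(\xi)^p .
\end{equation}

Let $E(t)=(t^N-1)\langle t^mQ\Lambda\rangle$, which differs from $t^m(t^M-1)B\Lambda$ by a polynomial.
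We have $\Lambda(t)=\sum_{j<k}f(t^{2^j})+\Lambda(t^{2^k})$, and for $j<k$ the denominator $t^{2^jN}+1$ of $f(t^{2^j})$ divides $t^M-1$.
Hence there is a polynomial $A$ such that
\begin{align*}
E(t)&=t^m(t^M-1)\,B(t)\,\Lambda\bigl(t^{2^k}\bigr)+A(t),\\
\omega^{-m}E(\omega t)&=t^m(t^M-1)\,B(\omega t)\,\Lambda\bigl(-t^{2^k}\bigr)+\omega^{-m}A(\omega t),
\end{align*}
where the second line follows from the first by \eqref{eqn:omega}.
Now define
\[
R(t)=(t^M+1)\bigl(B(\omega t)E(t)-\omega^{-m}B(t)E(\omega t)\bigr).
\]
Inserting the two lines above and using \eqref{eqn:odd} with $t^{2^k}$ in place of $t$, we get
\[
R(t)=Nt^{m+M-2^k}(t^M-1)B(t)B(\omega t)+(t^M+1)\bigl(B(\omega t)A(t)-\omega^{-m}B(t)A(\omega t)\bigr).
\]
Thus $R$ is a polynomial.
It is nonzero, because \eqref{eqn:omega} gives
\[
R(\xi)=-2N\,\xi^{m+M-2^k}B(\xi)^{p+1}\neq0 .
\]
From the definition of $R$ and the equality $2^M|B|=2^N|Q|$, we conclude that
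\[
1\leqslant|R|\leqslant2^M|B|\cdot|E|=2^{2N}\,|Q|\cdot|\langle t^mQ\Lambda\rangle| . \qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
If $k=0$, then $\omega=-1$.
Writing $\zeta=\xi^2$ and $B(t)=B_0(t^2)+tB_1(t^2)$, we find $B(\xi)B(\omega\xi)=B_0(\zeta)^2-\zeta B_1(\zeta)^2$.
This is the norm form that drives each step of the descent in \cite[Section 3]{LS}.
The identity $B(\xi)B(\omega\xi)=B(\xi)^{p+1}$ holds for every $k$, which is why no descent is required.
\end{remark}

\end{document}
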